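\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{The sharp range of higher homotopy normality in special unitary groups}
\author{Claude}
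\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P45 (primary), 55R70, 55S10 (secondary)}

\begin{abstract}
We develop Tsutaya's fiberwise characterization of $N_k(\ell)$-maps $H\to G$ into an obstruction theory with coefficients in $\pi_*(G/H)$.
For every prime $p$ and all $k\ge2$, $\ell\ge1$, we show that $\SU(m)\to\SU(n)$ is $p$-locally an $N_k(\ell)$-map if and only if $p>kn+(\ell-1)m$.
The same holds for $k=1$ unless $2m<p\le n-m$, and in that range we construct counterexamples for all $m$ and $\ell$.
We also obtain the sharp bound for $\Sp(m)\to\Sp(n)$ when $m\ge2$ and $p>2n$.
\end{abstract}
\maketitle

\section{Introduction}

A subgroup $H$ of a topological group $G$ is normal when conjugation carries $G\times H$ into $H$.
Asking for this only up to homotopy leads to the following notion of McCarty \cite{Mc}.

\begin{dfn}
A subgroup $H\subset G$ is \textit{homotopy normal} if the conjugation $(G\times H,H\times H)\to(G,H)$ can be deformed into $H$ as a map of pairs.
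\end{dfn}

James \cite{Ja} studied the weaker condition in which the subspace $H\times H$ is ignored, and showed that it fails for $\SU(m)\subset\SU(n)$ already at the prime $2$.
Odd primary results for other Lie groups were obtained by Kudou--Yagita \cite{KY} and Kishimoto--Tsutaya \cite{KT}, among others.

Tsutaya \cite{Ts} refined McCarty's notion to a family of conditions called \textit{$N_k(\ell)$-maps}.
Roughly speaking, $G$ has to act on $H$ by $A_\ell$-maps, with the coherence of an $A_k$-map, in a way that imitates conjugation.
The case $k=\ell=1$ is McCarty's, and the condition becomes stronger as $k$ or $\ell$ grows.
The main theorem of \cite{Ts} characterizes $N_k(\ell)$-maps by fiberwise $A_\ell$-spaces.
It is applied there to show that $\SU(m)\to\SU(n)$ is $p$-locally an $N_k(\ell)$-map if $p\ge kn+\ell m$, and is not one if
\[
\max\{kn-m,(k-1)n+2\}<p\le kn+(\ell-1)m
\]
\cite[Theorems 10.2 and 10.4]{Ts}.
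To our knowledge these are the best bounds available.
They leave gaps on both sides, and the case $\ell=1$ is posed as \cite[Problem 10.9]{Ts}.
Our main result is the following.

\begin{thm}\label{thm_main}
Let $2\le m<n$ and $k,\ell\ge1$, and let $p$ be a prime.
If $k=1$, assume that $p$ is not in the range $2m<p\le n-m$.
Then $\SU(m)\to\SU(n)$ is $p$-locally an $N_k(\ell)$-map if and only if
\[
p>kn+(\ell-1)m.
\]
\end{thm}

One would expect the assumption for $k=1$ to be unnecessary, but this is false for every $m$ and $\ell$ (Theorem \ref{thm_exception}).
For instance, $\SU(2)\subset\SU(8)$ is $p$-locally homotopy normal exactly when $p=5$ or $p\ge11$.
We do not determine all of the exceptions.

The normality part of Theorem \ref{thm_main} is a case of a result for general Lie groups (Theorem \ref{thm_normal}).
In \cite{Ts}, normality is proved with the trivial action of $G$ on $H$, which is not always possible in our range.
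We instead solve an equivariant extension problem, whose obstructions have coefficients in $\pi_*(G/H)$.
The obstruction groups need not vanish.
However, each obstruction dies when an $A_{r+1}$-structure is weakened to an $A_r$-structure, so we start from $A_{k+\ell}$ and give up one level at each of $k$ steps.
This is in the spirit of the ghost lemma \cite{Ch}, and it uses the reduced projective spaces of Hasui--Kishimoto--Tsutaya \cite{HKT}.
For non-normality we use Steenrod operations, as in \cite{Ts}.
The new tool is a linear form on the cohomology of a projective bundle, which an $N_k(1)$-structure provides.

The organization is as follows.
Section \ref{sec_criterion} sets up the extension problem, and Section \ref{sec_reduction} treats the reduced projective spaces.
Section \ref{sec_normal} proves normality.
Section \ref{sec_cohomology} derives the cohomological constraints, and Section \ref{sec_non} completes the proof of Theorem \ref{thm_main} and treats symplectic groups.
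The exceptions are constructed in Section \ref{sec_exception}.

Spaces are compactly generated.
Groups are realizations of simplicial groups, and mapping spaces are replaced by the realizations of their singular complexes.
The $p$-localization of a homomorphism $f\colon H\to G$ is modeled by the inclusion of Kan loop groups of a cofibration $BH_{(p)}\to BG_{(p)}$, and $G/H$ is the homotopy fiber of $Bf$.
From Section \ref{sec_reduction} on, everything is localized at $p$.
Numbers of statements in \cite{Ts} refer to the arXiv version.

\section{$N_k(\ell)$-maps and equivariant maps}\label{sec_criterion}

Let $E_kG\to B_kG$ be the $k$-th stage of the bar construction.
Let $\mathcal{A}_r(H,G)$ be the space of $A_r$-maps of \cite[Section 2]{Ts}.
Composition of $A_r$-maps is strictly associative and extends that of homomorphisms.
Let $\mathcal{M}_r\subset\mathcal{A}_r(H,H)$ be the monoid of weak equivalences.
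We use the following results, of which the first may serve as the definition.

\begin{thm}[Tsutaya]\label{thm_Ts}
Let $f\colon H\to G$ be a homomorphism.
\begin{enumerate}
\item \cite[Theorem 6.2]{Ts}
It is an $N_k(\ell)$-map if and only if there are a fiberwise $A_\ell$-space $E$ over $B_kG$, a fiberwise $A_\ell$-map $\psi\colon E\to E_kG\times_{\conj}G$ and a fiberwise $A_\ell$-equivalence $\phi\colon(B_kf)^*E\to E_kH\times_{\conj}H$ such that $f\circ\phi$ and $(B_kf)^*\psi$ are homotopic as fiberwise $A_\ell$-maps.
\item \cite[Theorems 2.7, 9.3, Proposition 9.4]{Ts}
The natural map $\mathcal{A}_r(H,G)\to\Map_*(B_rH,BG)$ is a weak equivalence, and the same holds fiberwise.
The fiberwise classifying space of $EG\times_{\conj}G$ is $BG\times BG$ with the diagonal section.
\item \cite[Theorem 5.1, Proposition 5.3]{Ts}
Fiberwise $A_r$-spaces with fiber $H$ are classified by $B\mathcal{M}_r^{\mathrm{op}}$.
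The fibration of $A_r$-maps from such a space to a fiberwise group with fiber $G$ is associated with the action on $\mathcal{A}_r(H,G)$ by composition on both sides.
\end{enumerate}
\end{thm}

\begin{dfn}
Let $F_r=B(\mathcal{A}_r(H,G),\mathcal{M}_r,*)$, based at $f$.
The group $G$ acts on it by composition with conjugations.
Let
\[
\omega\colon EH=B(H,H,*)\to F_r
\]
be the $H$-map induced by $h\mapsto f\circ\conj(h)$ and $\conj\colon H\to\mathcal{M}_r$.
\end{dfn}

Forgetting the top homotopy gives $G$-maps $F_{r+1}\to F_r$ which commute with $\omega$.

\begin{prp}\label{prp_criterion}
The homomorphism $f$ is an $N_k(\ell)$-map if and only if there is a $G$-map $E_kG\to F_\ell$ whose restriction to $E_kH$ is $H$-homotopic to $\omega|_{E_kH}$.
\end{prp}

\begin{proof}
The map $EG\times_GF_\ell\to BG\times B\mathcal{M}_\ell^{\mathrm{op}}$ is the Borel construction of the two-sided action on $\mathcal{A}_\ell(H,G)$.
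By Theorem \ref{thm_Ts}(3), it is equivalent to the fibration of $A_\ell$-maps from the universal fiberwise $A_\ell$-space to $EG\times_{\conj}G$.
Therefore, for a complex $B$ over $BG$, vertical homotopy classes of lifts $B\to EG\times_GF_\ell$ correspond naturally to equivalence classes of pairs $(E,\psi)$ over $B$.
The lift over $BH$ given by $\omega$ is the section determined by the fixed point $f$ of the action $\alpha\mapsto\conj(f(h))\circ\alpha\circ\conj(h^{-1})$.
So it corresponds to $(EH\times_{\conj}H,f)$.
Lifts over $B_kG$ are the same as $G$-maps $E_kG\to F_\ell$, and lifts over $B_kH$ are the same as $H$-maps $E_kH\to F_\ell$.
Now apply Theorem \ref{thm_Ts}(1).
\end{proof}

For a pointed map $Z\to BH$, let $\Gamma(Z)$ be the homotopy fiber of $\Map_*(Z,BH)\to\Map_*(Z,BG)$ based at this map.
It is the space of pointed sections of a fibration over $Z$ with fiber $G/H$.
The homotopy fiber sequence $\mathcal{M}_r\to\mathcal{A}_r(H,G)\to F_r$ and Theorem \ref{thm_Ts}(2) give isomorphisms
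\begin{equation}\label{eq_piF}
\pi_i(F_r)\cong\pi_{i-1}(\Gamma(B_rH))\qquad(i\ge3),
\end{equation}
compatible with restriction in $r$.
If $BH$ and $BG$ are $p$-local, these groups are $\Zp$-modules.

\section{Reduction of projective spaces}\label{sec_reduction}

Let $f\colon H\to G$ be a homomorphism of compact connected Lie groups.
In this section and the next, we assume that
\begin{equation}\label{eq_poly}
H^*(BG;\Zp)=\Zp[y_1,\dots,y_s],\qquad|y_i|=2d_i\ge4,
\end{equation}
and that $(Bf)^*$ is surjective with kernel $(y_{t+1},\dots,y_s)$.
Put $n=\max_id_i$ and $m=\max_{i\le t}d_i$.
The mod $p$ cohomology of $K(\mathbb{Z},2d)$ is generated by the fundamental class in degrees below $2d+2p-2$.
Hence
\begin{equation}\label{eq_conn}
BG\to\prod_iK(\Zp,2d_i)\quad\text{is $(2p+1)$-connected,}
\end{equation}
and similarly for $BH$.

A \textit{local $N$-cell} is the cone on a complex homotopy equivalent to $S^{N-1}_{(p)}$.
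A product of local cells is a local cell.
The complexes in the next lemma are those of \cite[Section 4]{HKT}, with the product filtration of Iwase \cite{Iw98}.
We need a relative version which keeps track of the filtration.

\begin{lem}\label{lem_Y}
If $rn<p$, there are pairs $(Y_j,Y'_j)$, $0\le j\le r$, increasing from $Y_0=*$, and a map $(Y_r,Y_r')\to(BG,BH)$ with the following properties.
\begin{enumerate}
\item
$Y_j$ is obtained from $Y_{j-1}$ by attaching finitely many local cells of even dimensions between $4$ and $2jn$, and $Y'_j$ is a subcomplex.
\item
Let $W_j\to Y_j$ and $W'_j\to Y'_j$ be the induced principal $G$- and $H$-bundles.
Then $(W_{j-1},W'_{j-1})\to(W_j,W'_j)$ is null-homotopic as a map of pairs for $1\le j\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\le r$, let $J^i_a$ be the $2ad_i$-skeleton of a minimal local cell structure on $K(\Zp,2d_i)$.
It has one cell in each of the dimensions $0,2d_i,\dots,2ad_i$, and its cohomology is a truncated polynomial ring.
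Put
\[
Y_j=\bigcup_{a_1+\dots+a_s\le j}J^1_{a_1}\times\dots\times J^s_{a_s},
\]
and let $Y'_j$ be the part with $a_i=0$ for $i>t$.
By \eqref{eq_conn}, the inclusion into the product of Eilenberg--MacLane spaces lifts, first on $Y'_r$ and then on $Y_r$, to a map $(Y_r,Y'_r)\to(BG,BH)$.
Property (1) is clear.

By \eqref{eq_conn} for $\SU(d_i)$, the generator of $H^{2d_i}(J^i_r)$ is the Euler class of a fibration $L^i_r\to J^i_r$ with fiber $S^{2d_i-1}_{(p)}$.
By the Gysin sequence, its restriction $L^i_a$ to $J^i_a$ is a local sphere of dimension $2(a+1)d_i-1$.
Thus obstruction theory gives, by induction on $a$, a pointed null-homotopy of $L^i_{r-1}\to L^i_r$ which carries $L^i_a$ into $L^i_{a+1}$ for every $a<r$.

Let $V_j$ be the restriction of $\prod_iL^i_r$ to $Y_j$.
Let $V'_j\subset V_j$ be the part where the last $s-t$ coordinates are basepoints.
Run the above null-homotopies one factor after another.
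This gives a null-homotopy of $V_{r-1}\to V_r$ which carries $(V_j,V'_j)$ into $(V_{j+1},V'_{j+1})$.
Project it to $(Y_r,Y'_r)$ and lift it to $(W_r,W'_r)$, starting from the constant end.
At the other end we get a map $\epsilon\colon(V_j,V'_j)\to(W_j,W'_j)$ over $Y_j$ for $j<r$, which is null-homotopic in $(W_{j+1},W'_{j+1})$.

The null-homotopy of $L^i_0$ projects to an equivalence $\Sigma L^i_0\to J^i_1$, and $\epsilon|_{L^i_0}$ is adjoint, up to sign, to the composite with $J^i_1\to BG$.
So the exterior generators of $H^*(G)$ restrict to a basis of $\tilde H^*(\bigvee_iL^i_0)$.
Hence $\epsilon\colon\prod_iL^i_0\to G$ is an equivalence, and the same holds for $H$.
Therefore $\epsilon$ is a homotopy equivalence of pairs, and (2) follows.
\end{proof}

\begin{lem}\label{lem_compare}
Suppose $rn<p$.
\begin{enumerate}
\item There is a $G$-map $\alpha\colon E_rG\to W_r$ with $\alpha(E_rH)\subset W'_r$.
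\item The inclusion $B_rG\to B_{r+1}G$ factors through $Y_r$ up to pointed homotopy.
\end{enumerate}
\end{lem}

\begin{proof}
This is the usual comparison of resolutions.
The space $E_jG$ is obtained from $E_{j-1}G$ by attaching $G\times D_j$ along $G\times S_j$.
Here $D_j=\Delta^j\times G^j$, and $S_j$ is the union of the boundary and the degenerate part.
The same holds compatibly for $H$.
A null-homotopic map of pairs extends along a cofibration of pairs.
So, starting from $E_0G=G=W_0$, Lemma \ref{lem_Y}(2) gives a filtration-preserving $G$-map $\alpha$ as in (1).

Since $E_{j-1}G\to E_jG$ is null-homotopic, Lemma \ref{lem_Y}(1) similarly gives a filtration-preserving $G$-map $\alpha'\colon W_r\to E_rG$ which is the identity on $G$.
Apply the same argument to the pairs $(D_j\times I,S_j\times I\cup D_j\times\partial I)$.
We obtain a $G$-homotopy from $\alpha'\alpha$ to the inclusion, stationary on $E_0G$, which carries $E_jG\times I$ into $E_{j+1}G$.
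Passing to orbit spaces gives (2).
\end{proof}

\section{$p$-local normality of Lie groups}\label{sec_normal}

\begin{thm}\label{thm_normal}
Let $f\colon H\to G$, $m$ and $n$ be as in Section \ref{sec_reduction}, with $0<t<s$, and put $e=\min_{i>t}d_i$.
If
\[
p>\max\{kn,\ kn+\ell m-e+1\},
\]
then $f$ is $p$-locally an $N_k(\ell)$-map.
\end{thm}

\begin{proof}
The cohomology of $G/H$ is exterior on classes of degrees $2d_i-1$, $i>t$.
So $G/H\to\prod_{i>t}K(\Zp,2d_i-1)$ is $(2e+2p-4)$-connected, and
\begin{equation}\label{eq_even}
\pi_{2i}(G/H)=0\qquad\text{for }i<e+p-2.
\end{equation}

Let $1\le j\le k$ and $r=k+\ell-j$.
We claim that
\begin{equation}\label{eq_zero}
\pi_{2a-1}(F_{r+1})\to\pi_{2a-1}(F_r)\quad\text{is zero for }2\le a\le jn.
\end{equation}
Since $m,e\le n$, we have $rm\le(k-1)n+\ell m<p$.
Apply Lemma \ref{lem_compare}(2) to the identity of $H$.
It shows that $B_rH\to B_{r+1}H$ factors through a complex $Z$ with finitely many local cells, of dimensions $2b\le2rm$.
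By \eqref{eq_piF}, the map in \eqref{eq_zero} factors through $\pi_{2a-2}(\Gamma(Z))$.
We have
\[
a+b-1\le jn+rm-1\le kn+\ell m-1<e+p-2.
\]
So $\pi_{2a-2+2b}(G/H)=0$ by \eqref{eq_even}, and induction on the cells of $Z$ gives $\pi_{2a-2}(\Gamma(Z))=0$.
This proves \eqref{eq_zero}.

Now take $(Y_k,Y'_k)$ and $(W_k,W'_k)$ for $f$, which is possible because $kn<p$.
The $H$-map $W'_k\to EH\xrightarrow{\omega}F_r$ defines a section over $Y'_k$ of the bundle $W_k\times_GF_r\to Y_k$, compatibly in $r$.
We show by induction on $j$ that for $r=k+\ell-j$ this section extends over $Y'_k\cup Y_j$.
For $j=0$ there is nothing to prove.
Suppose we have an extension over $Y'_k\cup Y_{j-1}$ with fiber $F_{r+1}$.
On a new cell of $Y_j$, the obstruction is a map $S^{2a-1}_{(p)}\to F_{r+1}$ with $2\le a\le jn$.
Its composite to $F_r$ is null-homotopic, by \eqref{eq_zero} and because $\pi_{2a-1}(F_r)$ and $\pi_{2a}(F_r)$ are $\Zp$-modules.
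So the induced section with fiber $F_r$ extends over $Y'_k\cup Y_j$.

For $j=k$ we get a $G$-map $W_k\to F_\ell$.
Compose it with the map $\alpha$ of Lemma \ref{lem_compare}(1).
On $E_kH$ the composite is $E_kH\to W'_k\to EH\xrightarrow{\omega}F_\ell$.
Any two $H$-maps $E_kH\to EH$ are $H$-homotopic, so Proposition \ref{prp_criterion} applies.
\end{proof}

For $\SU(m)\to\SU(n)$ we have $e=m+1$, and we obtain the ``if'' part of Theorem \ref{thm_main}.

\begin{rem}
In particular, $\SU(3)\to\SU(4)$ is $5$-locally an $N_1(1)$-map.
The action cannot be trivial here, because $\SU(3)_{(5)}$ is not homotopy commutative \cite{McG}.
\end{rem}

\section{Cohomology of fiberwise spaces}\label{sec_cohomology}

From now on $f$ is the inclusion $H=\SU(m)\to G=\SU(n)$ with $2\le m<n$.
In this section and the next, cohomology has coefficients in $\Fp$.
We put $q=p-1$, and $\PP^i=Sq^{2i}$ if $p=2$.
The \textit{weight} of a class is half its degree.
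Let
\[
R=\Fp[c_2,\dots,c_n]/\mm^{k+1},\qquad\mm=(c_2,\dots,c_n),
\]
with $c_0=1$ and all other $c_i$ equal to zero.
Put $c(t)=\sum c_it^i$, and define $\sigma_d$ by $tc'(t)/c(t)=\sum\sigma_dt^d$.
Then $\sigma_d$ is $(-1)^{d-1}$ times the $d$-th power sum of the Chern roots, and $\sigma_d\equiv dc_d$ modulo $\mm^2$.
The splitting principle and Newton's identity give
\begin{equation}\label{eq_Wu}
\PP^1c_i=\sum_{a=0}^{i-1}c_a\sigma_{i+q-a}=(i+q)c_{i+q}-\sum_{a=1}^{q}\sigma_ac_{i+q-a}.
\end{equation}

The following lemma is essentially due to Iwase \cite{Iw84}; compare \cite[Lemma 10.5]{Ts}.

\begin{lem}\label{lem_R}
The projection $H^*(BG)\to R$ factors through a ring map $H^*(B_kG)\to R$ which commutes with Steenrod operations and is natural for $H\to G$.
\end{lem}

\begin{proof}
Write $H^*(G)=\Lambda V$ with $V$ primitive.
The $E_1$-term for the bar filtration of $B_kG$ is the cobar complex truncated at length $k$.
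So $E_2^j=\operatorname{Sym}^jV$ for $j<k$, and $E_2^k=\tilde H^*(G)^{\otimes k}/\operatorname{im}d_1$.
The spectral sequence collapses because the Chern classes survive.
Let $S\subset E_2^k\subset H^*(B_kG)$ be spanned by the tensors having a decomposable factor.
It is closed under Steenrod operations and annihilated by classes of positive degree.
Modulo such tensors, $\operatorname{im}d_1$ is spanned by the elements $\cdots\otimes(v\otimes w-w\otimes v)\otimes\cdots$ of $V^{\otimes k}$.
Thus $E_2^k/S=\operatorname{Sym}^kV$ and $H^*(B_kG)/S=R$.
\end{proof}

The first obstruction is a variant of the argument of \cite[Theorem 10.4]{Ts}.

\begin{prp}\label{prp_first}
If $\kappa n<p\le\kappa n+(k+\ell-\kappa-1)m$ for some $1\le\kappa\le k$, then $f$ is not an $N_k(\ell)$-map.
\end{prp}

\begin{proof}
Suppose it is, and let $\mathcal{E}\to B_kG$ be the fiberwise $\ell$-th projective space of $E$.
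By \cite[Theorem 9.5]{Ts} and its proof, there is a fiberwise pointed map $\Psi\colon\mathcal{E}\to BG\times BG$ which over $B_kH$ is equivalent to the natural map
\[
E_kH\times_HB_\ell H\to BH\times BH\to BG\times BG.
\]
The restriction $H^*(\mathcal{E})\to H^*(B_\ell H)$ is surjective by \cite[Lemma 10.6]{Ts}, whose proof places no condition on $p$.

Put $\delta_i=\Psi^*(1\times c_i-c_i\times1)$.
These classes vanish on the section.
Since $\mathcal{E}$ is built from the section by $\ell$ fiberwise mapping cones, any product of $\ell+1$ of them is zero.
By the Leray--Hirsch theorem and Lemma \ref{lem_R} for $H$, the monomials of length $1,\dots,\ell$ in $\delta_2,\dots,\delta_m$ are part of an $H^*(B_kG)$-basis of $H^*(\mathcal{E},B_kG)$.
All elements of this basis have degree at least $4$.

For $i>m$, the class $\delta_i$ vanishes over $B_kH$.
Its coefficients therefore have degree at most $2i-4$ and lie in the kernel of $H^*(B_kG)\to H^*(B_kH)$.
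This kernel is zero in degrees up to $2m$, and it maps into $(c_{m+1},\dots,c_n)\subset R$.
We conclude that $\delta_{m+1}=\delta_{m+2}=0$, and that $\delta_i=0$ for all $i>m$ in
\[
R'\otimes_{H^*(B_kG)}H^*(\mathcal{E}),\qquad R'=R/(c_{m+1},\dots,c_{n-1}).
\]
Let $i\in\{m+1,m+2\}$ with $i\le n$.
Apply $\PP^1$ to $\delta_i=0$ and use \eqref{eq_Wu} and $p>n$.
In the above ring we get
\begin{equation}\label{eq_first}
c_n\,\sigma_{i+q-n}(c_2+\delta_2,\dots,c_m+\delta_m,0,\dots,0,c_n)=c_n\,\sigma_{i+q-n}(c_2,\dots,c_m,0,\dots,0,c_n).
\end{equation}
As $i+q-n<p$, Waring's formula shows that every monomial of weight $i+q-n$ occurs in $\sigma_{i+q-n}$ with nonzero coefficient.

Suppose there is a monomial $c_n^\kappa c^\gamma$ of weight $i+q$, where $1\le\kappa\le k$ and $c^\gamma$ is a monomial in $c_2,\dots,c_m$ with $1\le|\gamma|\le k+\ell-\kappa$.
Write $\gamma=\gamma'+\gamma''$ with $|\gamma''|=\min\{|\gamma|,\ell\}$.
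Then $c_n^\kappa c^{\gamma'}\ne0$ in $R'$.
All exponents are less than $p$, so $c_n^\kappa c^{\gamma'}\delta^{\gamma''}$ occurs on the left of \eqref{eq_first} but not on the right.
This is a contradiction.

It remains to find such a monomial.
Put $L=k+\ell-\kappa$ and $w=m+p-\kappa n$, so that $m<w\le Lm$.
If $m\ge3$ or $w$ is even, then $w$ is a sum of at most $L$ integers in $[2,m]$, and we take $i=m+1$.
Let $m=2$ and $w$ be odd.
If $n\ge4$, take $i=4$ and $c^\gamma=c_2^{(w+1)/2}$.
If $n=3$, then $\kappa$ is even.
In this case take $i=3$, replace $\kappa$ by $\kappa-1$, and put $c^\gamma=c_2^{(w+3)/2}$.
\end{proof}

For $\ell=1$ we can extract more.
Let $x$ have weight $1$, and put $\chi_i=x^i+c_2x^{i-2}+\dots+c_i\in R[x]$.

\begin{lem}\label{lem_lambda}
Suppose $f$ is an $N_k(1)$-map.
Then there are a graded $R$-module $M$ with Steenrod operations satisfying the Cartan formula, and a homogeneous $R$-linear map $\lambda\colon R[x]\to M$ commuting with them, such that
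\begin{enumerate}
\item $\lambda(1)=0$, and $\lambda(x),\dots,\lambda(x^{m-1})$ is a basis of $M$;
\item $\lambda(x^r\chi_n)=0$ and $\lambda(x^r\chi_m)\in(c_{m+1},\dots,c_n)M$ for all $r\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a fiberwise pointed space $X$ over $B$, put $Q(X)=H^*(X,B)/H^*(X,B)^2$.
Let $U_n=E\U(n)\times_{\conj}\U(n)$.
Its cohomology is an exterior algebra over $H^*(B\U(n))$ on relative classes $z_1,\dots,z_n$ with $|z_i|=2i-1$.
Their squares vanish also for $p=2$, since the integral cohomology is torsion free.
So $Q(U_n)$ is free on the $z_i$.

Let $P_n$ be the projective bundle of the universal vector bundle.
The reflection map $S^1\times P_n\to U_n$ sends $1\times P_n$ to the section.
Products vanish in $H^*((S^1,1)\times P_n)$, so we get a map
\[
Q(U_n)\to H^{*-1}(P_n)=H^*(B\U(n))[x]\Big/\Big(\sum c_ix^{n-i}\Big).
\]
On a fiber it sends $z_i$ to $\pm x^{i-1}$, hence it is an isomorphism.
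It commutes with Steenrod operations and with the restrictions to $U_m$ and $P_m$.

Take $(E,\psi)$ as in Theorem \ref{thm_Ts}(1).
By the Leray--Hirsch theorem, $Q(E)$ is free on $\psi^*z_2,\dots,\psi^*z_m$.
Put $M=R\otimes_{H^*(B_kG)}Q(E)$, with degrees lowered by one, and let $\lambda$ be induced by the inverse of the above isomorphism and $\psi^*$.
Then $\lambda(1)=0$ for degree reasons, and the rest of (1) holds because it holds modulo $\mm$.
The relation for $\chi_n$ is clear.
Finally, $M/(c_{m+1},\dots,c_n)M$ is the corresponding module over $B_kH$.
There $\psi$ factors through $U_m$ up to homotopy, and $\chi_m$ vanishes on $P_m$.
\end{proof}

We write these conditions in coordinates.
Let $\lambda(x^r)=\sum_{i=1}^{m-1}v_i(x^r)\lambda(x^i)$.
Fix $j$ with $2\le j\le\min\{m,p\}$, and put
\[
u_d=v_{j-1}(x^{d+j-1})\in R.
\]
This has weight $d$, with $u_0=1$ and $u_d=0$ for $d<0$.
For $2\le d\le n$, let $\beta_d\in\Fp$ be the coefficient of $c_d$ in $u_d$, and put $\beta_1=0$.
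Lemma \ref{lem_lambda}(2) gives
\begin{equation}\label{eq_rec}
\sum_ac_au_{d-a}=0\qquad(d>n-j).
\end{equation}
The linear parts of this relation and of the one for $\chi_m$ give
\begin{equation}\label{eq_window}
\beta_d=-1\qquad\text{for $d\ge2$ with $m-j<d\le m$ or $n-j<d\le n$}.
\end{equation}
Applying $\PP^1$ to $\lambda(x^r)$ yields
\[
r\,v_{j-1}(x^{r+q})=\PP^1v_{j-1}(x^r)+\sum_ii\,v_i(x^r)\,v_{j-1}(x^{i+q}).
\]
If $r\ge m$, then $v_i(x^r)\in\mm$.
Putting $r=d+j-p$, we obtain
\begin{equation}\label{eq_P1}
(d+j)u_d\equiv\PP^1u_{d-q}\mod\mm\cdot(u_{p-j+1},\dots,u_{p-j+m-1})\qquad(d\ge p+m-j).
\end{equation}
In particular,
\begin{equation}\label{eq_beta}
(d+j)\beta_d=d\beta_{d-q}\qquad(p+m-j\le d\le n).
\end{equation}

\section{$p$-local non-normality}\label{sec_non}

We begin with the primes greater than $n$ which Proposition \ref{prp_first} misses.

\begin{prp}\label{prp_large}
If $k\ge2$ and $(k-1)n+m<p<kn$, then $f$ is not an $N_k(1)$-map.
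\end{prp}

\begin{proof}
Suppose it is, and take $j=m$.
Every element of weight greater than $(k-1)n$ lies in $\mm^k$.
This applies to $u_a$ for $a>p-m$, to $\PP^1c_a$ for all $a$, and to $\sigma_a$ for $a\ge p$.
Let $p\le d\le kn$, so that $d-q\le n$.
Then \eqref{eq_P1} and the first formula of \eqref{eq_Wu} give
\[
(d+m)u_d=\beta_{d-q}\sigma_d\quad\text{in }R.
\]
Put $h=c(t)-1$ and $B=\sum\beta_ac_at^a$.
By \eqref{eq_rec} we have $c(t)\sum u_at^a=c(t)+B+N$, where $N$ is a polynomial of degree at most $n$ with coefficients in $\mm^2$.
Since $d>(k-1)n$ and $\mm^{k+1}=0$, it follows that $u_d$ is the coefficient of $t^d$ in $(-1)^{k-1}Bh^{k-1}$.
Likewise $\sigma_d$ is the coefficient of $t^d$ in $(-1)^{k-1}th'h^{k-1}$.
Compare the coefficients of $c_{a_1}\cdots c_{a_k}$, noting that $k<p$.
We get
\begin{equation}\label{eq_sum}
(d+m)(\beta_{a_1}+\dots+\beta_{a_k})=d\beta_{d-q}\qquad(2\le a_i\le n,\quad d=\textstyle\sum a_i\ge p).
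\end{equation}
As $p<d+m<2p$, the sum $\sum\beta_{a_i}$ depends only on $d$.
We have $\beta_n=\beta_{n-1}=-1$ by \eqref{eq_window}.
Comparing $(a,n,n,\dots,n)$ with $(a+1,n-1,n,\dots,n)$, we find by descending induction that $\beta_a=-1$ for $p-(k-1)n\le a\le n$.
Now \eqref{eq_sum} for $d=p$ gives $km=0$ in $\Fp$, a contradiction.
\end{proof}

Next we consider the primes $p\le n$.
The case $p=2$ of the following is a consequence of the result of James \cite{Ja}; we include a proof.

\begin{prp}\label{prp_11}
If $p\le n$ and $f$ is an $N_1(1)$-map, then $p>2m$, and the remainder of $n$ modulo $p$ is at least $m$.
In particular, $p\le n-m$.
\end{prp}

\begin{proof}
Suppose $p=2$, and take $j=2$.
We have $Sq^{2i}c_d\equiv\binom{d-1}{i}c_{d+i}$ modulo $\mm^2$.
The argument for \eqref{eq_beta}, applied to $Sq^{2i}$, gives
\[
\binom{d+1}{i}\beta_{d+i}=\binom{d-1}{i}\beta_d\qquad(m-1\le d\le n-i).
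\]
For $i=2$, this says that $\beta_{d+2}=0$ if $d\equiv1,2\pmod4$, and $\beta_d=0$ if $d\equiv0,3\pmod4$.
Since $\beta_n=1$, we get $n-2\equiv0,3\pmod4$ and $\beta_{n-2}=0$.
By \eqref{eq_window}, this excludes $n=m+1$.
So we may also take $d=n-3$, and $\beta_{n-1}=1$ gives $n-3\equiv0,3\pmod4$.
Thus $n-2$ is even, and the case $i=1$ gives $\beta_{n-1}=\beta_{n-2}=0$, a contradiction.

Suppose $3\le p\le m$, and take $j=q$.
Then \eqref{eq_beta} reads
\[
(d-1)\beta_d=(d-q-1)\beta_{d-q}\qquad(m<d\le n).
\]
Let $d\in\{n-1,n\}$ with $d>m$, and choose $i\ge1$ with $m-q<d-iq\le m$.
The quantity $(a-1)\beta_a$ is constant on $a=d,d-q,\dots,d-iq$, and $\beta_a=-1$ at both ends.
Hence $p$ divides $i$.
Then one of these $a$ is congruent to $1$ modulo $p$, so the constant is zero and $d\equiv1\pmod p$.
For $d=n$, this shows that $n\equiv1$ and $n-1>m$.
For $d=n-1$ we then get a contradiction.

Thus $p>m$, and we take $j=m$.
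By \eqref{eq_beta}, $\beta_d=0$ for each multiple $d\le n$ of $p$.
By \eqref{eq_window}, there is no such multiple in $(n-m,n]$.
This is the assertion on the remainder.
If $p<2m$, then $d=2p-m$ lies in $[p,n]$, and \eqref{eq_beta} gives $\beta_{p-m+1}=0$.
This contradicts \eqref{eq_window}, since $2\le p-m+1\le m$.
\end{proof}

\begin{prp}\label{prp_21}
If $p\le n$, then $f$ is not an $N_2(1)$-map.
\end{prp}

\begin{proof}
Suppose it is.
By Proposition \ref{prp_11}, $p>2m$.
Take $k=2$ and $j=m$, so that \eqref{eq_P1} and \eqref{eq_beta} apply for $d\ge p$.
In particular, $\beta_p=0$.
For $2\le a,b\le n$, put $w_{a,b}=\partial^2u_{a+b}/\partial c_a\partial c_b\in\Fp$.
By \eqref{eq_rec},
\begin{equation}\label{eq_w}
w_{a,b}=-\beta_a-\beta_b\qquad(a+b>n-m).
\end{equation}

\textit{Case 1: $n\ge p(m-1)$ and $n\ge2p-2$.}
For $s\ge m$, the element $x^s-\sum_iv_i(x^s)x^i$ lies in $\ker\lambda$.
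It has weight $s$, so $\PP^s$ takes it to its $p$-th power.
Since $v_i(x^s)^p\in\mm^p=0$, we get $\lambda(x^{ps})=0$ and $u_{ps-m+1}=0$.
Hence \eqref{eq_w} gives
\[
\beta_a+\beta_b=0\qquad\text{if }a+b\ge n\text{ and }a+b\equiv1-m\pmod p,
\]
because $a+b\ge p(m-1)$ forces $a+b=ps-m+1$ with $s\ge m$.

Choose $b\in[p,n]$ with $n+b\equiv1-m\pmod p$.
This is clearly possible if $n\ge2p-1$.
If $n=2p-2$, then $m=2$ and we take $b=p+1$.
The pair $(n,b)$ gives $\beta_b=1$, so $b\ne p$.
The pair $(n-1,b-q)$ then gives $\beta_{b-q}=1$.
Now \eqref{eq_beta} says that $b+m=b$ in $\Fp$, a contradiction.

\textit{Case 2: either $m\ge3$ and $n<p(m-1)$, or $m=2$ and $n\le2p-3$.}
We claim that
\begin{equation}\label{eq_claim}
(a+m)\beta_a=a\beta_{a+1}\qquad\text{if }2\le a\le p-m\text{ and }n<ap.
\end{equation}
Let $b$ range over the integers $a,a+q,a+2q,\dots$ not exceeding $n$.
Since $n<ap$, none of them is divisible by $p$.
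Moreover, neither $b$ nor $p$ lies in $[p-m+1,p-1]$.
Thus the ideal in \eqref{eq_P1} contributes nothing to the coefficient of $c_pc_b$.
For $d=p+b$, we find that $(b+m)w_{p,b}$ is the coefficient of $c_pc_b$ in $\PP^1u_{b+1}$.

We compute it by the second formula of \eqref{eq_Wu}.
The linear part of $u_{b+1}$ contributes $-a\beta_{a+1}$ if $b=a$, and nothing if $b>p$.
For the quadratic part, note that $\PP^1c_i\equiv(i+q)c_{i+q}$ modulo $\mm^2$, and that $i+q>p$ for $i\ge2$.
So it contributes nothing if $b=a$, and $bw_{p,b-q}$ if $b>p$.
Therefore
\[
(a+m)w_{p,a}=-a\beta_{a+1},\qquad(b+m)w_{p,b}=bw_{p,b-q}\quad(b>a).
\]
By \eqref{eq_beta}, the numbers $w_{p,b}+\beta_b$ also satisfy the second recurrence.
For the largest $b$ we have $p+b>n$, so $w_{p,b}+\beta_b=-\beta_p=0$ by \eqref{eq_w}.
Descending, we get $w_{p,a}=-\beta_a$, which proves \eqref{eq_claim}.

If $m\ge3$, apply \eqref{eq_claim} to $a=m-1$.
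As $\beta_{m-1}=\beta_m=-1$, we get $m=0$ in $\Fp$, a contradiction.
If $m=2$, write $n=p+a$.
Then $2\le a\le p-3$ by Proposition \ref{prp_11}.
By \eqref{eq_claim} and \eqref{eq_beta},
\[
(a+2)\beta_a=a\beta_{a+1}=(a+2)\beta_n,
\]
so $\beta_a=-1$.
Finally, \eqref{eq_beta} for $d=n-1$ gives $n+1=n-1$ in $\Fp$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_normal}, it remains to prove non-normality for $p\le kn+(\ell-1)m$.
If $p>kn$, apply Proposition \ref{prp_first} with $\kappa=k$.
If $n<p\le kn$, choose $2\le k'\le k$ with $(k'-1)n<p<k'n$.
Then $f$ is not an $N_{k'}(1)$-map.
This follows from Proposition \ref{prp_first} with $\kappa=k'-1$ when $p\le(k'-1)n+m$, and from Proposition \ref{prp_large} otherwise.
If $p\le n$, apply Proposition \ref{prp_21} for $k\ge2$ and Proposition \ref{prp_11} for $k=1$.
\end{proof}

\begin{ex}
The inclusion $\SU(2)\to\SU(3)$ is $p$-locally an $N_k(\ell)$-map if and only if $p>3k+2\ell-2$.
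In particular it is not $5$-locally an $N_2(1)$-map, which answers the first question of \cite[Problem 10.9]{Ts}.
The following table gives the largest possible $\ell$, and settles the undetermined entries of \cite[Table 1]{Ts}.
\[
\begin{array}{c|cccc}
 & k=1 & k=2 & k=3 & k\ge4\\ \hline
p=5 & 1 & \text{none} & \text{none} & \text{none}\\
p=7 & 2 & 1 & \text{none} & \text{none}\\
p=11 & 4 & 3 & 1 & \text{none}
\end{array}
\]
\end{ex}

The arguments for large primes carry over to the symplectic groups; compare \cite[Theorem 10.10]{Ts}.

\begin{thm}
Let $2\le m'<n'$ and $p>2n'$.
Then $\Sp(m')\to\Sp(n')$ is $p$-locally an $N_k(\ell)$-map if and only if $p>2kn'+2(\ell-1)m'$.
\end{thm}

\begin{proof}
Put $m=2m'$ and $n=2n'$.
Normality follows from Theorem \ref{thm_normal} with $e=m+2$.
For the converse, use $\Sp(n')\subset\U(n)$ and set the odd Chern classes equal to zero.
As above, it suffices to prove Propositions \ref{prp_first} and \ref{prp_large} in this setting.

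In Proposition \ref{prp_first}, take $i=m+2$.
Then $c^\gamma$ must have weight $m+1+p-\kappa n$.
This number is even and lies in $(m,Lm]$, so it is a sum of at most $L$ even integers in $[2,m]$.

In Lemma \ref{lem_lambda}, the basis consists of the $\lambda(x^i)$ with $i<m$ odd, and $\lambda$ kills the even powers of $x$.
For $j=m$, the relations \eqref{eq_rec}--\eqref{eq_P1} and \eqref{eq_sum} hold with even indices.
Since $m\ge4$, we have $\beta_n=\beta_{n-2}=\beta_2=-1$.
Descending in steps of two gives $\beta_a=-1$ for even $a\ge p+1-(k-1)n$.
Then \eqref{eq_sum} for $d=p+1$ says that $p$ divides $k(m+1)-1$.
But $0<k(m+1)-1\le(k-1)n+m<p$.
\end{proof}

\section{$N_1(\ell)$-maps at small primes}\label{sec_exception}

We finally show that the assumption for $k=1$ in Theorem \ref{thm_main} cannot be dropped.
The method of realizing Chern classes by $K$-theory classes is familiar from the work of Hamanaka--Kono \cite{HK}.
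For $m=2$ and $\ell=1$, the vanishing of the underlying Samelson product $S^3\wedge\SU(n)\to\SU(n)$ is contained in the work of Theriault \cite{Th17}.
That gives normality in the sense of James, while we need the relative condition.

\begin{thm}\label{thm_exception}
Let $p\le n\le(p-1)(p-2)+1$.
Suppose that
\begin{enumerate}
\item the remainder of $n$ modulo $p$ lies in $[\ell m,p-\ell m]$, and
\item $n$ is congruent modulo $p-1$ to an integer in $[(\ell+1)m,p]$.
\end{enumerate}
Then $\SU(m)\to\SU(n)$ is $p$-locally an $N_1(\ell)$-map.
In particular, this holds whenever
\[
p+(\ell+1)m-1\le n\le2p-\ell m.
\]
\end{thm}

Let $X_n=\Sigma^2\mathbb{C}P^{n-1}$, and let $(X_n,X_m)\to(BG,BH)$ be adjoint to the standard map.

\begin{lem}\label{lem_retract}
If $m<p\le n\le(p-1)(p-2)+1$, the inclusion $(B_1G,B_1H)\to(BG,BH)$ factors through $(X_n,X_m)$ up to homotopy of pairs.
\end{lem}

\begin{proof}
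In this range $\Omega X_n\to G$ has a right homotopy inverse, by Theriault \cite{Th07} (see also \cite[Lemma 2.1]{So}).
By Mimura--Nishida--Toda \cite{MNT}, $G\simeq C_2\times\dots\times C_p$, where $H^*(C_i)$ is exterior on the generators of degree $2a-1$ with $a\equiv i\pmod{p-1}$.
Lift each inclusion $C_i\to G$ to $\Omega X_n$.
The pair $(\Omega X_n,\Omega X_m)$ is $2m$-connected.
So for $i\le m$ we may assume that the bottom sphere $S^{2i-1}\subset C_i$ maps into $\Omega X_m$.
Multiplying the lifts, we get
\[
\Big(\prod_{i=2}^pC_i,\ \prod_{i=2}^mS^{2i-1}\Big)\to(\Omega X_n,\Omega X_m)\to(G,H).
\]
The composite is an equivalence on both spaces, and hence an equivalence of pairs.
Taking adjoints proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exception}]
By (2), $(\ell+1)m\le p$.
By Lemma \ref{lem_compare}(2), the inclusion $B_\ell H\to BH$ factors through a map $Y\to BH$, where $Y$ has local cells of even dimensions at most $2\ell m$.
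By \eqref{eq_conn}, the map $X_m\vee Y\to BH$ extends to $\mu\colon X_m\times Y\to BH$.
We will extend $\mu$ and $X_n\to BG$ to a map $X_n\times Y\to BG$.

We work with $p$-local $K$-theory and cohomology.
Let $\xi\in\tilde K(X_n)$ and $\eta\in\tilde K(Y)$ be the classes of the given maps.
The stable class of $\mu$ is $\xi+\eta+\zeta_0$ for some $\zeta_0\in\tilde K(X_m\wedge Y)$.
Since $Y$ has even cells of dimension less than $2p$, the Chern character identifies $\tilde K(Y)$ with $\tilde H^*(Y)$.
Choose a homogeneous basis $\{b\}$ of the latter, and let $j_b\le\ell m$ be the weight of $b$.
For suitable generators $x_a\in H^{2a}(X_n)$, every $\zeta\in\tilde K(X_n\wedge Y)$ has
\[
\ch\zeta=\sum_b\sum_{a=2}^n\frac{g_{a,b}}{(a-1)!}\,x_ab.
\]
Here the sequences $(g_{a,b})_a$ range independently over the $\Zp$-span of the sequences $(N^{a-1})_a$, $N\ge1$, which come from line bundles on $\mathbb{C}P^{n-1}$.
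By (2), the elements of
\[
A=[2,m]\cup(n-\ell m,n]
\]
are pairwise incongruent modulo $p-1$.
Distinct characters of $\Fp^\times$ are linearly independent, so we can prescribe the $g_{a,b}\in\Zp$ arbitrarily for $a\in A$.

For $a\le m$, prescribe them so that $\zeta$ restricts to $\zeta_0$.
Write $c(\xi)=1+\sum\epsilon_ax_a$.
Since all products of the $x_a$ vanish,
\[
c(\xi+\eta+\zeta)=c(\eta)+\sum_ax_a\,c(\eta)\Big(\epsilon_a+\sum_b(-1)^{a+j_b-1}a(a+1)\cdots(a+j_b-1)\,g_{a,b}\,b\Big).
\]
By (1), the interval $(n-\ell m,n+\ell m)$ contains no multiple of $p$.
So for $a>n-\ell m$ we can prescribe the $g_{a,b}$ to make the bracket equal to $\epsilon_ac(\eta)^{-1}$.
Then $c_i(\xi+\eta+\zeta)=0$ for all $i>n$.

The map from $BG$ to the homotopy fiber of $(c_i)_{i>n}\colon B\SU\to\prod_{i>n}K(\Zp,2i)$ is $(2n+2p-2)$-connected.
The cells of $X_n\times Y$ have dimension at most $2n+2\ell m$.
Hence $\xi+\eta+\zeta$ is represented by a map $X_n\times Y\to BG$.
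On $X_m\times Y\cup X_n\times*$, whose cells have dimension at most $2n$, this map has the same stable class as the given one.
Since $BG\to B\SU$ is $(2n+1)$-connected, the two are homotopic there.
This gives the required extension.

Now compose with $B_\ell H\to Y$ and with the map of Lemma \ref{lem_retract}.
After a homotopy of pairs, we obtain
\[
(B_1G\times B_\ell H,\ B_1H\times B_\ell H)\to(BG,BH),
\]
which is the inclusion on $B_1G\times*$, and which on $*\times B_\ell H$ is homotopic to the inclusion into $BH$.
By Theorem \ref{thm_Ts}(2), it corresponds to fiberwise $A_\ell$-maps
\[
\psi\colon B_1G\times H\to E_1G\times_{\conj}G,\qquad\phi\colon B_1H\times H\to E_1H\times_{\conj}H.
\]
Here $\phi$ is an equivalence and $f\circ\phi\simeq(B_1f)^*\psi$.
Thus Theorem \ref{thm_Ts}(1) applies with $E=B_1G\times H$.
\end{proof}

\begin{ex}
By Theorem \ref{thm_exception}, $\SU(2)\to\SU(8)$ is $5$-locally an $N_1(1)$-map.
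By Theorem \ref{thm_main}, it is not one at $p=2,3,7$, and it is one at every $p\ge11$.
So homotopy normality is not monotone in the prime.
\end{ex}

Proposition \ref{prp_11} and Theorem \ref{thm_exception} do not decide all of the remaining cases.

\begin{problem}
For $2m<p\le n-m$, find the exact condition for $\SU(m)\to\SU(n)$ to be $p$-locally an $N_1(\ell)$-map.
\end{problem}

\end{document}
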